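# A short proof of the KPZ scaling limit of the weakly asymmetric simple exclusion process on a circle

Claude

*Autonomous unpublished manuscript*

### Abstract

We give an elementary proof that the height function of the weakly asymmetric simple exclusion process on a circle, at any particle density, converges to the Cole-Hopf solution of the KPZ equation. This is the main theorem of Huang, Matetski and Weber [HMW25]. We obtain it for all continuous initial profiles and with an explicit renormalisation constant.

The proof uses the Gärtner transform. The difficult step on this route has been the identification of the limiting quadratic variation, done by the key estimate of Bertini and Giacomin, by block estimates or by duality. We show that it follows directly from Itô's formula for the square of the transform.

## Contents

1. Introduction
2. Semidiscrete equation for the Gärtner transform
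3. Solution of the KPZ equation
4. Properties of the discrete heat kernel
5. Moment bounds and tightness
6. Quadratic variation of the martingales
7. Proof of the main convergence result

## 1 Introduction

Kardar, Parisi and Zhang [KPZ86] proposed to describe the height $h(t,x)$ of a randomly growing interface by the equation

$$\partial_t h=\frac12\partial_x^2h-\frac12(\partial_xh)^2+\sqrt{\nu}\,\xi,\qquad h(0,\cdot)=h_0, \tag{1.1}$$

where $\xi$ is a space-time white noise and $\nu\ge0$. The non-linearity has no classical meaning. The *Cole-Hopf solution* is defined as $h_{\mathrm{CH}}=-\log u$, where $u$ solves the stochastic heat equation $\partial_tu=\frac12\partial_x^2u-\sqrt\nu\,u\xi$.

Bertini and Giacomin [BG97] derived $h_{\mathrm{CH}}$ from the *weakly asymmetric simple exclusion process (WASEP)* on the half-filled line. They used Gärtner's observation [Gär88] that an exponential of the height function solves a semidiscrete heat equation driven by martingales. Moment bounds and tightness for this equation are routine. The obstacle is that the brackets of the martingales contain a product of two neighbouring spins, which has to be replaced by its equilibrium average. Three methods are in use for this step.

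- The *key estimate* [BG97, Lem. 4.8] bounds conditional expectations of the product by an iteration. It relies on a cancellation and a strict contraction property of a product of heat kernel gradients [BG97, Lems. A.1 & A.2]. It has been adapted to many models, see e.g. [CST18, CS18].
- The *one-block and two-blocks estimates* of hydrodynamic theory were proposed for this purpose in [Qua12, Prop. 3.28] and implemented in [DT16].
- The *duality method* of [CGST20] expresses conditional expectations through two-particle transition probabilities, which are then estimated from contour integral formulas.

On a circle, the Gärtner transform was used in [CT20] for a half-filled system with inhomogeneous rates. There are also two approaches which dispense with the microscopic transform. Energy solutions [GJ14, GP18] require a second-order Boltzmann-Gibbs principle and a uniqueness theorem. Regularity structures [Hai14] were used by Huang, Matetski and Weber [HMW25] to prove convergence on a circle at any density.

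The purpose of this article is to prove the theorem of [HMW25] with none of these tools. We return to the Gärtner transform and replace the averaging step by an exact energy identity. Avoiding the transform is an objective of [HMW25] in its own right, and we do not pursue it.

### 1.1 Model and main convergence result

For an integer $N\ge1$ let $\varepsilon=\frac2{2N+1}$. The WASEP $\sigma^\varepsilon(t,x)\in\{-1,1\}$ lives on $\mathbb Z/(2N+1)\mathbb Z$, with the value $1$ marking a particle. A particle jumps to an empty neighbouring site on its left at rate $r_+:=\frac12+\sqrt\varepsilon$, and to one on its right at rate $r_-:=\frac12$. The initial configuration is deterministic, and the conserved density is

$$\varrho_\varepsilon:=\frac1{2N+1}\sum_x\sigma^\varepsilon(t,x).$$

**Assumption 1** *The densities $\varrho_\varepsilon$ converge to some $\varrho\in[-1,1]$ as $\varepsilon\to0$.*

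The height function $\zeta^\varepsilon(t,x)$, $x\in\mathbb Z$, satisfies $\zeta^\varepsilon(0,0)=0$ and $\zeta^\varepsilon(t,x)-\zeta^\varepsilon(t,x-1)=\sigma^\varepsilon(t,x)$. A local minimum rises by $2$ at rate $r_+$, a local maximum drops by $2$ at rate $r_-$, and each move is repeated with period $2N+1$. For $x\in\Lambda_\varepsilon:=\varepsilon\mathbb Z$ we set

$$\hat h^\varepsilon(t,x):=\sqrt\varepsilon\,\zeta^\varepsilon(\varepsilon^{-2}t,\varepsilon^{-1}x)-v_\varepsilon x-\frac12(1-\varrho_\varepsilon^2)\varepsilon^{-1}t,\qquad v_\varepsilon:=\varrho_\varepsilon\varepsilon^{-1/2}. \tag{1.2}$$

This function has period $2$ in $x$. We observe it in a frame moving with velocity $v_\varepsilon$:

$$\tilde h^\varepsilon(t,x):=\hat h^\varepsilon(t,x+\lfloor v_\varepsilon t\rfloor_\varepsilon). \tag{1.3}$$

Here $\lfloor y\rfloor_\varepsilon$ is the point of $\Lambda_\varepsilon$ nearest to $y$, with ties resolved so that (1.3) is right-continuous in $t$. We extend $\tilde h^\varepsilon$ to $x\in\mathbb R$ by linear interpolation.

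**Theorem 1.1** *Let Assumption 1 hold, and suppose that*

$$\lim_{\varepsilon\to0}\|\tilde h^\varepsilon(0,\cdot)-h_0\|_{L^\infty}=0 \tag{1.4}$$

*for a continuous $2$-periodic function $h_0$. Then the constants $c_0^\varepsilon$ defined in (2.4) satisfy*

$$\lim_{\varepsilon\to0}c_0^\varepsilon=-\frac{(1-\varrho^2)^2}{24}, \tag{1.5}$$

*and the processes $t\mapsto\tilde h^\varepsilon(t,\cdot)-c_0^\varepsilon t$ converge in law in the Skorokhod space $\mathcal D(\mathbb R_+,\mathcal C(\mathbb R))$. The limit is the Cole-Hopf solution of (1.1) with $\nu=1-\varrho^2$, driven by a spatially $2$-periodic white noise.*

**Remark 1.2** This contains [HMW25, Thm. 1.1]. There one assumes in addition that $|\varrho|<1$ and that the initial data converge in a Hölder norm of exponent larger than $\frac25$, and the constant $c_0^\varepsilon$ is only shown to be bounded.

**Remark 1.3** The value (1.5) at general density is asked for in [HMW25, Rem. 1.4]. At $\varrho=0$ it is the constant $\frac1{24}$ of [BG97], which carries a minus sign when the correction is written as $\tilde h^\varepsilon-c_0^\varepsilon t$. The factor $\nu^2$ agrees with the change of variables $(t,x)\mapsto(\nu^2t,\nu x)$, which normalises the noise in (1.1).

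**Remark 1.4** Random initial configurations, independent of the dynamics, are covered as well, provided $(\varrho_\varepsilon,\tilde h^\varepsilon(0,\cdot))$ converges in law to $(\varrho,h_0)$ with $\varrho$ deterministic. One realises this convergence almost surely by Skorokhod's theorem, conditions on the initial data and applies dominated convergence.

### 1.2 Methodology

The Gärtner transform $Z$ solves $dZ=AZ\,dt+dM$, where $A$ generates a random walk on $\Lambda_\varepsilon$ and $M(\cdot,x)$ are martingales. To recognise the stochastic heat equation in the limit, one must show that $\varepsilon\,d[M(x)]$ is close to $(1-\varrho^2)Z^2dt$ after testing against a smooth function. Computing the bracket from the jump rates gives, to leading order, $(1-\sigma\sigma')Z^2dt$ with two neighbouring spins $\sigma$ and $\sigma'$. This is the origin of the averaging problem.

We use the jump rates only to bound the bracket from above. To identify it, we read Itô's formula for $Z^2$ as an equation for $[M]$:

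$$\varepsilon\,d[M]=\varepsilon\,\Gamma(Z)\,dt+\varepsilon\big(d(Z^2)-A(Z^2)\,dt-2Z_-\,dM\big). \tag{1.6}$$

Here $\Gamma(Z)=A(Z^2)-2ZAZ$ is a weighted sum of squares of discrete gradients of $Z$. After testing, the expression in parentheses is bounded, so the factor $\varepsilon$ removes it. In other words, the energy supplied by the noise equals, to leading order, the energy dissipated by $A$.

The dissipation is easy to compute, because the square of a gradient involves only *one* spin. It is proportional to $(\sigma-\varrho)^2Z^2$, and $\sigma^2=1$ gives

$$(\sigma-\varrho)^2=(1-\varrho^2)-2\varrho(\sigma-\varrho). \tag{1.7}$$

The first term is the required variance. The second, multiplied by $Z^2$, is to leading order a discrete gradient of $Z^2$, and a summation by parts removes it. The only probabilistic input is a fourth moment bound on $Z$. As a consequence, the heat kernel enters the whole proof only through one application of Parseval's identity.

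The contribution of this article is the use of (1.6), which we have not found in the literature on this problem. The other ingredients are known. The scheme consisting of the transform, tightness and a martingale problem is that of [BG97]. Tilted transforms in a moving frame appear in [CT17, CGST20]. The reduction of the square of an occupation variable to a linear term is used in [CGST20], and the removal of gradient terms by summation by parts in [DT16]. Our treatment of small time scales by counting Poisson events is also standard, see e.g. [BG97, DT16, Lab17].

### 1.3 Notation

Let $\mathbb T=\mathbb R/2\mathbb Z$ and $\mathbb T_\varepsilon=\Lambda_\varepsilon/2\mathbb Z$. We identify functions on these sets with periodic functions, and write

$$\langle f,g\rangle=\int_{\mathbb T}fg\,dx,\qquad\langle f,g\rangle_\varepsilon=\varepsilon\sum_{x\in\mathbb T_\varepsilon}f(x)g(x),\qquad\|f\|_\varepsilon^2=\langle f,\bar f\rangle_\varepsilon,\qquad e_k(x)=e^{i\pi kx}.$$

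The norm in $L^p(\mathbb P)$ is $\|\cdot\|_p$, and $[X]$ is the quadratic variation of a process $X$. We use both $Y_t$ and $Y(t,\cdot)$ for a time-dependent field, and we often omit the index $\varepsilon$, writing for instance $v=v_\varepsilon$.

The time horizon $T>0$ is arbitrary. Constants implicit in $\lesssim$ and $O(\cdot)$ are deterministic and do not depend on $\varepsilon$ or on space-time points. They may depend on $T$, on $p$, on a test function and on $\sup_\varepsilon\|\tilde h^\varepsilon(0,\cdot)\|_{L^\infty}$.

### 1.4 Structure of the article

Section 2 introduces the transform, and Section 3 recalls the standard facts about the stochastic heat equation. The kernel estimate is proved in Section 4 and applied to moment bounds and tightness in Section 5. Section 6 contains the energy identity. Theorem 1.1 is deduced in Section 7.

## 2 Semidiscrete equation for the Gärtner transform

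Define $D$ and $\lambda$ by $r_\pm=De^{\pm\lambda}$, so that $D\ge\frac12$, $2D\sinh\lambda=\sqrt\varepsilon$ and $\lambda=\sqrt\varepsilon+O(\varepsilon)$. Let

$$a_\pm:=De^{\mp\lambda\varrho_\varepsilon},\qquad\theta:=2D\big(\cosh\lambda-\cosh(\lambda\varrho_\varepsilon)\big),\qquad\gamma:=\lambda/\sqrt\varepsilon. \tag{2.1}$$

Then $\theta=O(\varepsilon)$, $\gamma=1+O(\sqrt\varepsilon)$ and

$$1\le a_++a_-=1+O(\sqrt\varepsilon),\qquad\frac{a_--a_+}{\varepsilon}=\frac{\sinh(\lambda\varrho_\varepsilon)}{\sqrt\varepsilon\,\sinh\lambda}=v+O(\sqrt\varepsilon). \tag{2.2}$$

The tilted Gärtner transform is the function on $\mathbb R_+\times\mathbb T_\varepsilon$ given by

$$Z(t,x):=\exp\big(-\lambda\zeta^\varepsilon(\varepsilon^{-2}t,\varepsilon^{-1}x)+\lambda\varrho_\varepsilon\varepsilon^{-1}x+\theta\varepsilon^{-2}t\big)=\exp\big(-\gamma(\hat h^\varepsilon(t,x)-c_0^\varepsilon t)\big), \tag{2.3}$$

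where

$$c_0^\varepsilon:=\frac1\varepsilon\left(\frac{\cosh\lambda-\cosh(\lambda\varrho_\varepsilon)}{\lambda\sinh\lambda}-\frac{1-\varrho_\varepsilon^2}2\right). \tag{2.4}$$

By Taylor's formula, the expression in parentheses equals

$$\lambda^2\Big(\frac{1-\varrho_\varepsilon^4}{24}-\frac{1-\varrho_\varepsilon^2}{12}\Big)+O(\lambda^4)=-\frac{\lambda^2(1-\varrho_\varepsilon^2)^2}{24}+O(\lambda^4),$$

which proves (1.5). Values of $Z$ at neighbouring sites are related by

$$Z(t,x+\varepsilon)=Z(t,x)\,e^{-\lambda w},\qquad w=\sigma^\varepsilon(\varepsilon^{-2}t,\varepsilon^{-1}x+1)-\varrho_\varepsilon. \tag{2.5}$$

We construct the rescaled dynamics from independent Poisson processes $\mathcal P_\pm(\cdot,x)$, $x\in\mathbb T_\varepsilon$, with rates $\varepsilon^{-2}r_\pm$. Let $\chi_+(t,x)$ and $\chi_-(t,x)$ be the indicators that $\zeta^\varepsilon(\varepsilon^{-2}t,\cdot)$ has a local minimum, respectively a local maximum, at $\varepsilon^{-1}x$. A ring of $\mathcal P_\pm(\cdot,x)$ changes the height there by $\pm2\chi_\pm$. Finally, let

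$$Af(x):=\varepsilon^{-2}\sum_\pm a_\pm\big(f(x\pm\varepsilon)-f(x)\big). \tag{2.6}$$

**Lemma 2.1** *One has*

$$dZ(t,x)=AZ(t,x)\,dt+dM(t,x) \tag{2.7}$$

*with the martingales*

$$dM(t,x)=Z(t-,x)\sum_\pm(e^{\mp2\lambda}-1)\,\chi_\pm(t-,x)\,\big(d\mathcal P_\pm(t,x)-\varepsilon^{-2}r_\pm dt\big). \tag{2.8}$$

*Proof.* For a height function $\zeta$ put $F=e^{-\lambda\zeta}$. At every $y\in\mathbb Z$,

$$\sum_\pm r_\pm(e^{\mp2\lambda}-1)\chi_\pm=D\Big(\frac{F(y+1)+F(y-1)}{F(y)}-2\cosh\lambda\Big).$$

Indeed, both sides equal $-2D\sinh\lambda$ at a local minimum, $2D\sinh\lambda$ at a local maximum, and $0$ otherwise. Taking the other two factors in (2.3) into account, the drift of $Z(t,x)$ is

$$\varepsilon^{-2}\big(a_+Z(t,x+\varepsilon)+a_-Z(t,x-\varepsilon)-(2D\cosh\lambda-\theta)Z(t,x)\big).$$

This is $AZ(t,x)$, because $2D\cosh\lambda-\theta=a_++a_-$. □

For fixed $\varepsilon$, the field $Z$ is bounded on $[0,T]$ by a constant times $e^{2\lambda K}$, where $K$ is the total number of rings. Hence it has finite moments of all orders, and all local martingales below are martingales. Martingales at distinct sites of $\mathbb T_\varepsilon$ have no common jumps, and (2.8) bounds their predictable brackets:

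$$d\langle M(x)\rangle_t\lesssim\varepsilon^{-1}Z(t,x)^2\,dt. \tag{2.9}$$

We always transport test functions with the frame. For $\varphi\in\mathcal C^\infty(\mathbb T)$ we write $\varphi_t(x):=\varphi(x-vt)$.

**Lemma 2.2** *Let $Y$ be a field on $\mathbb R_+\times\mathbb T_\varepsilon$ which is càdlàg and of locally finite variation in time. Then*

$$\int_0^t\langle\varphi_s,dY_s-AY_s\,ds\rangle_\varepsilon=\langle\varphi_t,Y_t\rangle_\varepsilon-\langle\varphi_0,Y_0\rangle_\varepsilon-\int_0^t\big\langle\tfrac12\varphi_s''+O(\sqrt\varepsilon),Y_s\big\rangle_\varepsilon ds. \tag{2.10}$$

*Proof.* Integration and summation by parts give (2.10) with $(\partial_s+A^*)\varphi_s$ in the last pairing, where $A^*$ is (2.6) with $a_+$ and $a_-$ exchanged. Taylor's formula yields

$$(\partial_s+A^*)\varphi_s=\Big(\frac{a_--a_+}\varepsilon-v\Big)\varphi_s'+\frac{a_++a_-}2\varphi_s''+O(\varepsilon),$$

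and we conclude by (2.2). □

## 3 Solution of the KPZ equation

Let $P_t$ be the semigroup generated by $\frac12\partial_x^2$ on $\mathbb T$, with kernel $G_t$. Let $\xi$ be a white noise on $\mathbb R_+\times\mathbb T$ with respect to some filtration, and let $\nu=1-\varrho^2$. The mild form of the stochastic heat equation is

$$u(t,x)=(P_te^{-h_0})(x)-\sqrt\nu\int_0^t\!\int_{\mathbb T}G_{t-s}(x-y)\,u(s,y)\,\xi(ds,dy). \tag{3.1}$$

The following classical facts underlie the definition $h_{\mathrm{CH}}=-\log u$. We refer to [Wal86, Ch. 3] for well-posedness, to [Mue91] for positivity, and to [KKMS20] for the setting of the circle.

**Proposition 3.1** *Equation (3.1) has a unique continuous adapted solution with $\sup_{t\le T,\,x}\mathbb E\,u(t,x)^2<\infty$ for all $T$. Its law does not depend on the underlying filtered probability space. Almost surely, $u(t,x)>0$ for all $t$ and $x$.*

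We will recognise this law by its martingale problem, as in [KS88, BG97]. For a continuous field $u$ and $\varphi\in\mathcal C^\infty(\mathbb T)$ define

$$\Phi_t(u):=\langle\varphi,u_t\rangle-\langle\varphi,u_0\rangle-\frac12\int_0^t\langle\varphi'',u_s\rangle\,ds,\qquad\Psi_t(u):=\nu\int_0^t\langle\varphi^2,u_s^2\rangle\,ds. \tag{3.2}$$

**Lemma 3.2** *Let $u$ be a continuous random field with $u_0=e^{-h_0}$ and $\sup_{t\le T,\,x}\mathbb E\,u(t,x)^2<\infty$ for all $T$. Suppose that for every smooth $\varphi$ with $|\varphi|\le1$, the processes $\Phi(u)$ and $\Phi(u)^2-\Psi(u)$ are martingales in the filtration of $u$. Then $u$ has the law of the solution of (3.1).*

*Proof.* We recall the standard argument. Put $g=\sqrt\nu\,u$. The continuous martingales $\Phi(u)$ are linear in $\varphi$ and extend by isometry to an orthogonal martingale measure $\Phi(dt,dx)$ with covariance measure $g^2\,dt\,dx$ [Wal86, Ch. 2]. Take an independent white noise $\xi'$ and set

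$$\xi:=-\mathbf 1_{\{g\ne0\}}\,g^{-1}\,\Phi+\mathbf 1_{\{g=0\}}\,\xi'.$$

This martingale measure is continuous with covariance measure $dt\,dx$, so it is a white noise by Lévy's theorem. Moreover $\Phi=-g\,\xi$. Taking $\varphi=\cos(\pi k\,\cdot)$ and $\varphi=\sin(\pi k\,\cdot)$ in (3.2) gives a linear equation for each Fourier coefficient of $u$. By variation of constants, the two sides of (3.1) have the same Fourier coefficients. Hence $u$ solves (3.1), and Proposition 3.1 applies. □

## 4 Properties of the discrete heat kernel

The functions $e_k$, $|k|\le N$, form an orthogonal basis on $\mathbb T_\varepsilon$ with $\|e_k\|_\varepsilon^2=2$. They satisfy $Ae_k=-(m_k+i\pi kv)e_k$, where

$$m_k=\frac{a_++a_-}{\varepsilon^2}\big(1-\cos(\pi k\varepsilon)\big)+i\Big(\frac{a_--a_+}{\varepsilon^2}\sin(\pi k\varepsilon)-\pi kv\Big).$$

We have $\varepsilon^{-1}\sin(\pi k\varepsilon)=\pi k+O(\varepsilon k^2)$ and $|v|\le\varepsilon^{-1/2}$, so (2.2) gives $\operatorname{Im}m_k=O(\sqrt\varepsilon k^2)$. Since $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$, we obtain

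$$\operatorname{Re}m_k\ge2k^2\ \text{ and }\ |m_k|\lesssim k^2\ \text{ for }|k|\le N,\qquad\lim_{\varepsilon\to0}m_k=\tfrac12\pi^2k^2\ \text{ for fixed }k. \tag{4.1}$$

The semigroup of $A$ is $e^{tA}f(x)=\langle G^\varepsilon_t(x-\cdot),f\rangle_\varepsilon$, with the kernel

$$G_t^\varepsilon(x)=\frac12\sum_{|k|\le N}e^{-m_kt}\,e_k(x-vt),\qquad t\ge0,\ x\in\Lambda_\varepsilon. \tag{4.2}$$

We put $G^\varepsilon_t=0$ for $t<0$. As $A$ is a Markov generator, $0\le\varepsilon G^\varepsilon_t\le1$ and $e^{tA}$ is a contraction in the supremum norm.

For $z=(t,x)$ and $\bar z=(\bar t,\bar x)$, the parabolic distance in the moving frame is

$$d(z,\bar z):=|t-\bar t|^{1/2}+|(x-vt)-(\bar x-v\bar t)|.$$

**Lemma 4.1** *One has $\|G_t^\varepsilon\|_\varepsilon^2\le q(t):=\sum_{k\in\mathbb Z}e^{-4k^2t}$, and $q$ is integrable on $[0,T]$. Moreover, for $z,\bar z\in[0,T]\times\Lambda_\varepsilon$,*

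$$\int_0^T\big\|G^\varepsilon_{t-s}(x-\cdot)-G^\varepsilon_{\bar t-s}(\bar x-\cdot)\big\|_\varepsilon^2\,ds\lesssim d(z,\bar z). \tag{4.3}$$

*Proof.* The first bound follows from Parseval's identity and (4.1), and $q$ is integrable because $\sum_{k\ge1}k^{-2}<\infty$.

For (4.3), assume $\delta:=t-\bar t\ge0$ and put $b=(x-vt)-(\bar x-v\bar t)$, so that $d=\sqrt\delta+|b|$. By Parseval's identity the left-hand side is $\frac12\sum_{|k|\le N}I_k$, where

$$I_k=\int_0^\delta|e^{-m_kr}|^2dr+\big|e^{-m_k\delta+i\pi kb}-1\big|^2\int_0^{\bar t}|e^{-m_kr}|^2dr.$$

We have $I_0=\delta\le\sqrt T\,d$. For $k\ne0$ we use (4.1) and the bound $|e^y-1|\le2\wedge|y|$ for $\operatorname{Re}y\le0$ to get

$$I_k\lesssim(\delta\wedge k^{-2})+k^{-2}\big(1\wedge(k^2\delta+k^2b^2)\big)\lesssim k^{-2}\wedge d^2.$$

It remains to note that $\sum_{k\ge1}(k^{-2}\wedge d^2)\le2d$. □

## 5 Moment bounds and tightness

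By Duhamel's formula, (2.7) gives $Z=U+V$, where

$$U(t,x):=e^{tA}Z_0(x),\qquad V(t,x):=\int_0^t\langle G^\varepsilon_{t-s}(x-\cdot),dM_s\rangle_\varepsilon. \tag{5.1}$$

By (1.4) and (2.3), $Z_0-e^{-h_0}\to0$ uniformly on $\mathbb T_\varepsilon$. In particular $U\lesssim1$.

### 5.1 Moment bounds

We use Kunita's inequality [App09, Thm. 4.4.23]. It states that for finitely many independent compensated Poisson processes $\bar{\mathcal P}_j$ with rates $\ell_j$, predictable processes $H_j$ and $p\ge2$,

$$\mathbb E\Big|\sum_j\int_0^TH_j\,d\bar{\mathcal P}_j\Big|^p\le C_p\,\mathbb E\Big(\sum_j\ell_j\int_0^TH_j^2\,ds\Big)^{p/2}+C_p\,\mathbb E\sum_j\ell_j\int_0^T|H_j|^p\,ds,$$

where $C_p$ depends only on $p$. Let $\mu_p(t):=\max_x\mathbb E\,Z(t,x)^p$.

**Lemma 5.1** *Let $p\ge2$, let $f$ be a deterministic measurable function on $[0,T]\times\mathbb T_\varepsilon$ with $|f|\le\varepsilon^{-1}$, and let $Q=\int_0^T\|f_s\|_\varepsilon^2\,ds$. Then*

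$$\mathbb E\Big|\int_0^T\langle f_s,dM_s\rangle_\varepsilon\Big|^p\lesssim(Q+\varepsilon)^{\frac p2-1}\int_0^T\|f_s\|_\varepsilon^2\,\mu_p(s)\,ds. \tag{5.2}$$

*Proof.* By (2.8), the clocks at $y$ have rates $O(\varepsilon^{-2})$ and integrands $O(\varepsilon^{3/2})f(s,y)Z(s-,y)$. We apply Kunita's inequality and use $|\varepsilon f|^p\le|\varepsilon f|^2$ in its second term. This bounds the left-hand side of (5.2) by a constant times

$$\mathbb E\Big(\int_0^T\langle f_s^2,Z_s^2\rangle_\varepsilon ds\Big)^{p/2}+\varepsilon^{\frac p2-1}\,\mathbb E\int_0^T\langle f_s^2,Z_s^p\rangle_\varepsilon ds.$$

By Hölder's inequality, the first term is at most $Q^{\frac p2-1}\,\mathbb E\int_0^T\langle f_s^2,Z_s^p\rangle_\varepsilon ds$. □

**Proposition 5.2** *For every $p\ge2$ and all $z,\bar z\in[0,T]\times\Lambda_\varepsilon$,*

$$\|Z(z)\|_p\lesssim1,\qquad\|V(z)-V(\bar z)\|_p\lesssim\big(d(z,\bar z)+\varepsilon\big)^{1/2}. \tag{5.3}$$

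*Proof.* Lemmas 4.1 and 5.1 applied to (5.1) give, for $t\le T$,

$$\mu_p(t)\le C+C\int_0^tq(t-s)\,\mu_p(s)\,ds.$$

Choose $\beta>0$, independent of $\varepsilon$, such that $C\int_0^Te^{-\beta r}q(r)\,dr\le\frac12$. The finite number $S=\sup_{t\le T}e^{-\beta t}\mu_p(t)$ then satisfies $S\le C+S/2$. This proves the first bound. The second follows from Lemma 5.1, applied to the difference of kernels in (4.3). □

### 5.2 Tightness

For $x\in\mathbb T$ let

$$\tilde Z(t,x):=\exp\big(-\gamma(\tilde h^\varepsilon(t,x)-c_0^\varepsilon t)\big), \tag{5.4}$$

so that $\tilde Z(t,x)=Z(t,x+\lfloor vt\rfloor_\varepsilon)$ on the lattice. We compare this field with a continuous one. Given a field $Y$ on $\mathbb R_+\times\mathbb T_\varepsilon$, let $\bar Y$ be equal to $Y(t,x+\lfloor vt\rfloor_\varepsilon)$ on the grid $\{0,\varepsilon^2,2\varepsilon^2,\dots\}\times\mathbb T_\varepsilon$, and bilinear on each cell of this grid. The space $\mathcal C(\mathbb R_+\times\mathbb T)$ carries the topology of locally uniform convergence.

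**Proposition 5.3** *The laws of $\bar Z$ are tight in $\mathcal C(\mathbb R_+\times\mathbb T)$, and for every $T$*

$$\sup_{[0,T]\times\mathbb T}|\log\tilde Z-\log\bar Z|\to0\quad\text{in probability}. \tag{5.5}$$

*Proof.* We write $\bar Z=\bar U+\bar V$ and start with $\bar U$. We claim that

$$\sup_{t\le T,\,x\in\Lambda_\varepsilon}\big|e^{tA}f(x)-P_tf(x-vt)\big|\to0\qquad\text{for all }f\in\mathcal C(\mathbb T).$$

For $f=e_k$ this follows from $e^{tA}e_k(x)=e^{-m_kt}e_k(x-vt)$ and (4.1). It extends to all $f$, because trigonometric polynomials are dense and both semigroups are contractions. Since $Z_0-e^{-h_0}\to0$ uniformly, we conclude that $\bar U(t,x)\to P_te^{-h_0}(x)$ locally uniformly.

Next we consider $\bar V$. Distinct grid points satisfy $|t-\bar t|^{1/2}+|x-\bar x|\ge\varepsilon$, and $|\lfloor vt\rfloor_\varepsilon-vt|\le\varepsilon/2$. Thus (5.3) gives, on the grid and for bounded times,

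$$\|\bar V(t,x)-\bar V(\bar t,\bar x)\|_p\lesssim|t-\bar t|^{1/4}+|x-\bar x|^{1/2}.$$

Linear interpolation preserves a Hölder bound in each variable up to a constant factor, so this holds at all points. We take $p=12$ and note that $\bar V(0,\cdot)=0$. Kolmogorov's tightness criterion [Kal02, Cor. 16.9] shows that $\bar V$ is tight, and hence so is $\bar Z$.

To prove (5.5), count the rings at one site during one time step of the grid. Up to time $T+1$ there are $O(\varepsilon^{-3})$ such counts, each Poisson with mean at most $2$. By the exponential Chebyshev inequality, all of them are at most $\varepsilon^{-1/4}$ outside an event of probability $O(\varepsilon^{-3}e^{-\varepsilon^{-1/4}})$.

A ring changes $\log Z$ by at most $2\lambda$, and by (2.5) the values of $\log Z$ at neighbouring sites differ by at most $2\lambda$. During one time step, the drift of $\log Z$ contributes $\theta=O(\varepsilon)$, and the frame moves by at most one site since $|v|\varepsilon^2<\varepsilon$. Therefore, outside the exceptional event, $\log\tilde Z$ oscillates by $O(\varepsilon^{1/4})$ on each closed cell. On a cell, $\bar Z$ is a convex combination of the four corner values of $\tilde Z$, and (5.5) follows. □

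## 6 Quadratic variation of the martingales

Fix $\varphi\in\mathcal C^\infty(\mathbb T)$ with $|\varphi|\le1$, and define the martingale

$$\mathcal M_t:=\int_0^t\langle\varphi_s,dM_s\rangle_\varepsilon. \tag{6.1}$$

The following result takes the place of the key estimate of [BG97].

**Proposition 6.1** *Uniformly in $t\le T$,*

$$\Big\|[\mathcal M]_t-(1-\varrho_\varepsilon^2)\int_0^t\langle\varphi_s^2,Z_s^2\rangle_\varepsilon\,ds\Big\|_2\lesssim\sqrt\varepsilon. \tag{6.2}$$

*Proof.* Let $\psi=\varphi^2$. Distinct sites have no common jumps, so

$$[\mathcal M]_t=\varepsilon\int_0^t\langle\psi_s,d[M]_s\rangle_\varepsilon,$$

where $[M]_s(x)$ is the quadratic variation of $M(\cdot,x)$.

**Step I: the energy identity.** By Itô's formula and (2.7),

$$d(Z^2)=2ZAZ\,dt+2Z_-\,dM+d[M],$$

where $Z_-$ is the left limit in time. From (2.6) we have $2ZAZ=A(Z^2)-\Gamma(Z)$, with

$$\Gamma(Z)(x)=\varepsilon^{-2}\sum_\pm a_\pm\big(Z(x\pm\varepsilon)-Z(x)\big)^2.$$

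Solving for $d[M]$ gives

$$[\mathcal M]_t=\int_0^t\varepsilon\langle\psi_s,\Gamma(Z_s)\rangle_\varepsilon ds+\varepsilon\int_0^t\langle\psi_s,d(Z_s^2)-A(Z_s^2)\,ds\rangle_\varepsilon-2\varepsilon\int_0^t\langle\psi_sZ_{s-},dM_s\rangle_\varepsilon. \tag{6.3}$$

The second integral is bounded in $L^2(\mathbb P)$, by Lemma 2.2 with $Y=Z^2$ and the bound $\|Z\|_4\lesssim1$. By (2.9), the third integral has second moment at most a constant times $\int_0^t\mu_4(s)\,ds\lesssim1$. Hence the last two terms in (6.3) are $O(\varepsilon)$ in $L^2(\mathbb P)$.

**Step II: the dissipation.** We suppress the time variable. Shifting the summation variable in the term with $a_-$, we get

$$\varepsilon\langle\psi,\Gamma(Z)\rangle_\varepsilon=\varepsilon^{-1}\big\langle\eta,(Z(\cdot+\varepsilon)-Z)^2\big\rangle_\varepsilon,\qquad\eta:=a_+\psi+a_-\psi(\cdot+\varepsilon). \tag{6.4}$$

Here $\eta=\psi+O(\sqrt\varepsilon)$ by (2.2), and $\eta(\cdot-\varepsilon)-\eta=O(\varepsilon)$. From (2.5),

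$$(Z(x+\varepsilon)-Z(x))^2=\big(\lambda^2w^2+O(\lambda^3)\big)Z(x)^2,\qquad Z(x+\varepsilon)^2-Z(x)^2=\big(-2\lambda w+O(\lambda^2)\big)Z(x)^2.$$

Since $(w+\varrho_\varepsilon)^2=1$, we have $w^2=1-\varrho_\varepsilon^2-2\varrho_\varepsilon w$. Therefore

$$(Z(x+\varepsilon)-Z(x))^2=\big(\lambda^2(1-\varrho_\varepsilon^2)+O(\lambda^3)\big)Z(x)^2+\lambda\varrho_\varepsilon\big(Z(x+\varepsilon)^2-Z(x)^2\big).$$

We insert this into (6.4). After a summation by parts, the last term contributes

$$\varepsilon^{-1}\lambda\varrho_\varepsilon\big\langle\eta(\cdot-\varepsilon)-\eta,Z^2\big\rangle_\varepsilon=O(\sqrt\varepsilon)\,\|Z\|_\varepsilon^2.$$

As $\lambda^2/\varepsilon=1+O(\sqrt\varepsilon)$, we arrive at the pathwise estimate

$$\varepsilon\langle\psi,\Gamma(Z)\rangle_\varepsilon=(1-\varrho_\varepsilon^2)\langle\psi,Z^2\rangle_\varepsilon+O(\sqrt\varepsilon)\,\|Z\|_\varepsilon^2.$$

Integrating in time and using $\|Z\|_4\lesssim1$ once more, we obtain (6.2) from (6.3). □

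## 7 Proof of the main convergence result

We proved (1.5) in Section 2. By Proposition 5.3, any sequence $\varepsilon\to0$ has a subsequence along which $\bar Z$ converges in law to a continuous field $u$. We have $u_0=e^{-h_0}$, and Proposition 5.2 with Fatou's lemma gives $\sup_{t\le T,\,x}\mathbb E\,u(t,x)^2<\infty$. Tightness and (5.5) also show that $\tilde Z-\bar Z\to0$ locally uniformly, in probability.

We check the remaining assumptions of Lemma 3.2. Fix a smooth $\varphi$ with $|\varphi|\le1$ and let $\mathcal M$ be the martingale (6.1). By (2.7), $\mathcal M_t$ equals the right-hand side of (2.10) with $Y=Z$. In each pairing at time $s$ in (2.10) and (6.2), shift the summation variable by $\lfloor vs\rfloor_\varepsilon$. This replaces $Z_s$ by $\tilde Z_s$, and $\varphi_s$, $\varphi_s''$ by $\varphi+O(\varepsilon)$, $\varphi''+O(\varepsilon)$. The resulting Riemann sums approximate the integrals in (3.2), uniformly over compact sets of continuous fields. Since $\bar Z$ is tight, we get for each $t$

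$$\mathcal M_t-\Phi_t(\bar Z)\to0,\qquad[\mathcal M]_t-\Psi_t(\bar Z)\to0\qquad\text{in probability}. \tag{7.1}$$

Let $s<t$, and let $F$ be a bounded continuous function of finitely many values of a field at times not exceeding $s$. The field $\tilde Z$ is adapted, so

$$\mathbb E\big[(\mathcal M_t-\mathcal M_s)F(\tilde Z)\big]=0,\qquad\mathbb E\big[(\mathcal M_t^2-[\mathcal M]_t-\mathcal M_s^2+[\mathcal M]_s)F(\tilde Z)\big]=0. \tag{7.2}$$

The random variables in (7.2) are bounded in $L^2(\mathbb P)$. Indeed, $\|\mathcal M_t\|_4\lesssim1$ by Lemma 5.1 and Proposition 5.2, and $\|[\mathcal M]_t\|_2\lesssim1$ by Propositions 5.2 and 6.1. By (7.1) they converge in law to the same expressions with $\Phi(u)$, $\Psi(u)$ and $F(u)$ in place of $\mathcal M$, $[\mathcal M]$ and $F(\tilde Z)$. Hence (7.2) passes to the limit, and $\Phi(u)$ and $\Phi(u)^2-\Psi(u)$ are martingales in the filtration of $u$.

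By Lemma 3.2, $u$ has the law of the solution of (3.1). This law does not depend on the subsequence, so the whole family $\bar Z$ converges to it.

The limit is strictly positive by Proposition 3.1, and the logarithm is continuous on strictly positive fields for locally uniform convergence. Since $\gamma\to1$, the continuous mapping theorem shows that $-\gamma^{-1}\log\bar Z$ converges in law in $\mathcal C(\mathbb R_+\times\mathbb T)$ to $-\log u=h_{\mathrm{CH}}$. Finally, (5.4) and (5.5) give, for every $T$,

$$\sup_{t\le T,\,x\in\mathbb R}\big|\tilde h^\varepsilon(t,x)-c_0^\varepsilon t+\gamma^{-1}\log\bar Z(t,x)\big|\to0\qquad\text{in probability}.$$

Locally uniform convergence is stronger than convergence in the Skorokhod topology. Therefore $t\mapsto\tilde h^\varepsilon(t,\cdot)-c_0^\varepsilon t$ converges in law to $h_{\mathrm{CH}}$ in $\mathcal D(\mathbb R_+,\mathcal C(\mathbb R))$, which proves Theorem 1.1. □
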